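\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{quest}[theo]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tF}{\widetilde{\mathbb{F}}}

\title[Faces and edges detect quasi-arithmeticity]{Faces and edges detect quasi-arithmeticity of Coxeter polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogachev and Kolpakov showed that the faces of a quasi-arithmetic hyperbolic Coxeter polytope are quasi-arithmetic. We prove the converse, for which $2$-dimensional faces suffice. For a compact polytope, the edge lengths alone determine the ground field and decide quasi-arithmeticity. We also find infinitely many commensurability classes of properly quasi-arithmetic Coxeter polytopes in $\HH^3$ and $\HH^4$. Those in $\HH^3$ are facets of arithmetic Coxeter polytopes.
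\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\HH^n$, $n\ge2$, be the hyperbolic space. A convex polytope in $\HH^n$ is \textit{acute-angled} if none of its dihedral angles exceeds $\pi/2$. It is a \textit{Coxeter polytope} if these angles are of the form $\pi/m$ with integers $m\ge 2$. All polytopes in this paper have finite volume. The reflections in the facets of a Coxeter polytope $P$ generate a lattice $\Gamma(P)$. The faces of $P$ are acute-angled, but need not be Coxeter polytopes.

Let $Q$ be an acute-angled polytope of dimension at least $2$, and let $G(Q)=(g_{ij})$ be the Gram matrix of its outer unit normals. The entries $g_{ij}$ generate a field $\tF(Q)$. The cyclic products $g_{i_1i_2}g_{i_2i_3}\cdots g_{i_mi_1}$ generate a subfield $\F(Q)$, the \textit{ground field} of $Q$.

\begin{defn}[\cite{Vin67,BK}]\label{def:qa}
The polytope $Q$ is quasi-arithmetic if $\tF(Q)$ is a totally real number field and $G(Q)^\sigma$ is positive semi-definite for each embedding $\sigma\colon\tF(Q)\to\R$ that is non-trivial on $\F(Q)$.
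\end{defn}

By Vinberg's criterion \cite{Vin67}, a Coxeter polytope $P$ has this property exactly when the lattice $\Gamma(P)$ is quasi-arithmetic. The lattice is arithmetic exactly when, in addition, the entries of $2G(P)$ are algebraic integers. We then call $P$ \textit{arithmetic}. The remaining quasi-arithmetic Coxeter polytopes are \textit{properly quasi-arithmetic}. The field $\F(P)$ is the adjoint trace field of $\Gamma(P)$, and so is a commensurability invariant \cite{Vin71}.

Bogachev and Kolpakov \cite[Theorem 1.4, Proposition 3.4]{BK} proved that the faces of dimension $\ge2$ of a quasi-arithmetic polytope are quasi-arithmetic with the same ground field. Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS} later showed that quasi-arithmeticity and arithmeticity pass from any hyperbolic orbifold to its totally geodesic suborbifolds of finite volume and dimension $\ge2$. These results give necessary conditions, and they are used as such in the classification of quasi-arithmetic prisms \cite{BY}.

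Our main theorem says that the condition on faces is also sufficient. For compact polytopes it reaches down to edges.

\begin{defn}
The ground field of a segment of length $\ell$ is $\Q(\cosh^2\ell)$. The segment is quasi-arithmetic if $\cosh^2\ell$ is algebraic and all its other conjugates lie in $(0,1)$.
\end{defn}

\begin{theo}\label{th:main}
Let $P$ be a Coxeter polytope in $\HH^n$.
\begin{enumerate}
\item Fix $k$ with $2\le k\le n-1$. Then $P$ is quasi-arithmetic if and only if all its $k$-dimensional faces are quasi-arithmetic.
\item If $P$ is compact, then $P$ is quasi-arithmetic if and only if all its edges are quasi-arithmetic and have the same ground field.
\end{enumerate}
When these conditions hold, the faces or edges in question have ground field $\F(P)$.
\end{theo}

In (1) nothing is assumed about how the fields of different faces are related. The proof rests on the following result, which has no arithmetic hypothesis.

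\begin{theo}\label{th:field}
Let $R$ be a Coxeter polytope in $\HH^n$, or a face of dimension $\ge2$ of one.
\begin{enumerate}
\item The field $\F(R)$ is the compositum of the ground fields of the $2$-dimensional faces of $R$.
\item If $R$ is compact, with edge lengths $\ell_1,\dots,\ell_m$, then
\[
\F(R)=\Q(\cosh^2\ell_1,\dots,\cosh^2\ell_m).
\]
\end{enumerate}
\end{theo}

For a polytope already known to be (quasi-)arithmetic, it is classical that a small piece of its diagram, such as a Lann\'er subdiagram or the subdiagram around an edge, determines the ground field, cf.\ \cite{Vin84,Nik,Dotti}. Thus the new content of Theorem~\ref{th:main} is in the ``if'' parts. These also yield a converse to the theorem of \cite{BBKS} for reflection orbifolds.

\begin{coro}\label{cor:stab}
Let $P$ be a Coxeter polytope in $\HH^n$, $n\ge3$. For a $2$-dimensional face $Q$, let $\Lambda_Q$ be the group induced on the plane of $Q$ by the stabiliser of this plane in $\Gamma(P)$. Then $\Gamma(P)$ is quasi-arithmetic if and only if all the lattices $\Lambda_Q$ are quasi-arithmetic.
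\end{coro}

Arithmeticity behaves differently. It passes to a facet all of whose dihedral angles with its neighbours are of the form $\pi/2m$ \cite[Theorem 1.6]{BK}, and it can fail for $2$-dimensional faces \cite[\S\S\,5--6]{BK}. We locate the possible denominators in every codimension.

Let $Q$ be a face of $P$ of dimension $\ge2$, and let $J$ be the set of facets of $P$ containing $Q$. Each facet of $Q$ is cut out by a facet $s$ of $P$ such that the Coxeter diagram of $J\cup\{s\}$ is elliptic. Let $\Sigma_s$ be the component of $s$ in this diagram. Put $d_s=1$, except when $\Sigma_s$ appears in the table below and its non-trivial symmetry moves $s$:
\[
\begin{array}{c|c|c|c|c}
\Sigma_s & A_m & D_m,\ m\ge5\text{ odd} & E_6 & I_2(p^a),\ p\text{ an odd prime}\\ \hline
d_s & m+1 & 2 & 3 & p
\end{array}
\]
Let $d(Q)$ be the product of the $d_s$ over all facets of $Q$.

\begin{theo}\label{th:denom}
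If $P$ is arithmetic, then the entries of $2G(Q)$ are integral over $\Z[1/d(Q)]$. In particular, a Coxeter face $Q$ with $d(Q)=1$ is arithmetic.
\end{theo}

Question 7.4 of \cite{BK} asks whether an arithmetic Coxeter polytope of dimension $\ge4$ can have a properly quasi-arithmetic Coxeter face of small codimension. Question 7.5 asks whether maximal quasi-arithmetic reflection groups are finite in number, at least when the dimension and the degree of the field are fixed. Dotti and Kolpakov \cite{DK} found infinitely many in $\HH^2$. Bogachev, Douba and Raimbault \cite{BDR} record as open, in every dimension $3\le n<30$, whether there are infinitely many commensurability classes of quasi-arithmetic Coxeter polytopes.

\begin{theo}\label{th:examples}
\leavevmode
\begin{enumerate}
\item There are infinitely many pairwise incommensurable, properly quasi-arithmetic, right-angled polytopes in $\HH^3$, each of which is a facet of an arithmetic Coxeter polytope in $\HH^4$. They can be chosen compact with ground field $\Q(\sqrt5)$, or non-compact with ground field $\Q$.
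\item There are infinitely many pairwise incommensurable, properly quasi-arithmetic, compact Coxeter polytopes in $\HH^4$ with ground field $\Q(\sqrt5)$.
\end{enumerate}
\end{theo}

Hence the first question has a positive answer in codimension $1$. The second has a negative answer in dimensions $3$ and $4$ even over a fixed field, since each of these commensurability classes contains a maximal reflection group.

After the preliminaries in \S\,\ref{sec:prel}, we prove Theorem~\ref{th:field} in \S\,\ref{sec:field}, and Theorem~\ref{th:main} with its corollary in \S\,\ref{sec:main}. Theorems~\ref{th:denom} and~\ref{th:examples} are proved in \S\,\ref{sec:denom} and \S\,\ref{sec:examples}. Some remaining problems are stated in \S\,\ref{sec:open}.

\section{Preliminaries}\label{sec:prel}

We work in the hyperboloid model $\HH^n\subset\R^{n,1}$. For a unit vector $e$, write $H_e$ for the hyperplane $(x,e)=0$, $H_e^-$ for the half-space $(x,e)\le0$, and $r_e$ for the reflection in $H_e$. Vertices may be finite or ideal. The linear span of a face $Q$ is denoted by $V_Q$.

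We use the following standard facts, cf.\ \cite{Vin85}. If $Q$ is acute-angled of dimension $\ge2$, then its normals span $V_Q$ and $G(Q)$ is indecomposable. The hyperplanes of non-adjacent facets are disjoint in $\HH^n$. A face of codimension $j$ lies in exactly $j$ facets, unless it is an ideal vertex. The link of an ideal vertex of a Coxeter polytope is an orthogonal product of simplices, each similar to an alcove of an irreducible affine Weyl group. In such an alcove the ratios of squared edge lengths are rational, because its vertices are rational with respect to the root lattice.

Let $K\subset\R$ be a field. A \textit{$K$-form} of a real vector space is the $K$-span of a basis. Two proportional $K$-forms with a common non-zero vector are equal.

\begin{defn}
A $K$-structure of $Q$ is a $K$-form $L$ of $V_Q$ such that $(L,L)\subset cK$ for some $c>0$, and each vertex of $Q$ is represented by a vector of $L$. It is admissible if $K$ is a totally real number field and the form $c^{-1}(\cdot,\cdot)$ on $L$ becomes definite under every non-identity embedding of $K$.
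\end{defn}

By linear algebra, the condition on vertices is equivalent to asking that $L$ contain a non-zero multiple of each normal of $Q$. If $Q'$ is a face of $Q$, then $L\cap V_{Q'}$ is a $K$-structure of $Q'$. The next two lemmas restate a construction of Vinberg \cite{Vin67,Vin71}. In both, $Q$ is acute-angled of dimension $\ge2$.

\begin{lemm}\label{lem:structure}
The polytope $Q$ has a $K$-structure if and only if $\F(Q)\subset K$, and any two $K$-structures of $Q$ are proportional. If $Q$ is compact, then $\F(Q)$ is also generated by the cyclic products of the Gram matrix of its vertices.
\end{lemm}

\begin{proof}
Let $x_1,\dots,x_N$ be either the unit normals or, in the compact case, the vertices. They span $V_Q$, satisfy $(x_i,x_i)=\pm1$, and have an indecomposable Gram matrix. Put $u_1=x_1$ and $u_i=\lambda_ix_i$, where $\lambda_i\ne0$ is the product of the Gram entries along a path from $1$ to $i$. Each $(u_i,u_j)$ is a cyclic product. So if $K$ contains the cyclic products, the $K$-span of the $u_i$ is a $K$-structure.

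Conversely, rescale a given $K$-structure $L$ so that $x_1\in L$. If $u\in L$ and $y\in L$ is a non-zero multiple of $x_j$, then $(u,x_j)x_j=\pm\frac{(u,y)}{(y,y)}y\in L$. Applying this along paths gives $u_i\in L$, so $L$ is the $K$-span of the $u_i$. Applying it around cycles shows that the cyclic products lie in $K$.
\end{proof}

\begin{lemm}\label{lem:admissible}
The polytope $Q$ is quasi-arithmetic with ground field $K$ if and only if it has an admissible $K$-structure.
\end{lemm}

\begin{proof}
Let $L$ be the $K$-span of the vectors $u_i=\lambda_ix_i$ built from the normals, so that $(u_i,u_j)=\lambda_i\lambda_jg_{ij}\in\F(Q)$. If $Q$ is quasi-arithmetic with ground field $K$, then the non-identity conjugates of the form on $L$ are semi-definite. They are also non-degenerate, hence definite.

Suppose that $L$ is admissible. An embedding of $K$ that is trivial on $\F(Q)$ leaves the form indefinite, so $K=\F(Q)$. The non-identity conjugate forms are positive definite, since $(u_1,u_1)=1$. Hence the numbers $\lambda_i^2=(u_i,u_i)$ are totally positive, and $\tF(Q)=K(\lambda_1,\dots,\lambda_N)$ is totally real. Finally, $G(Q)^\sigma$ is congruent to the matrix $(\sigma(u_i,u_j))$, which is positive semi-definite if $\sigma$ is non-trivial on $K$.
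\end{proof}

\section{Proof of Theorem~\ref{th:field}}\label{sec:field}

\subsection{Gluing the structures of facets}

In this subsection $R$ is a Coxeter polytope or a face of one, $\dim R\ge3$, and every facet $A$ of $R$ has a $K$-structure $L_A$. A \textit{ridge} is a face $E=A\cap B$ of codimension $2$. We call it \textit{matched} if $L_A\cap V_E$ and $L_B\cap V_E$ are proportional.

\begin{lemm}\label{lem:matched}
Every ridge of $R$ is matched.
\end{lemm}

\begin{proof}
For $\dim R\ge4$ this is the uniqueness in Lemma~\ref{lem:structure}. Let $\dim R=3$, and let $E=A\cap B$ be an edge whose ends are represented by vectors $v,w$. Rescale the structures of the facets at $v$ so that they contain $v$. Write $\hat w$ for the multiple of $w$ with $(\hat w,v)=-1$.

If $v$ is finite, take $(v,v)=-1$. Then both structures meet $V_E$ in $Kv+K\hat w$, so $E$ is matched.

Let $v$ be ideal, and let $(L_A,L_A)\subset c_AK$. Then
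\begin{equation}\label{eq:edge}
L_A\cap V_E=Kv+Kc_A\hat w .
\end{equation}
The link of $v$ is the polygon in the Euclidean plane $\{x\in V_R:(x,v)=-1\}/\R v$ whose vertices are the points $\hat w$, for the neighbours $w$ of $v$. Let $s_A$ be the length of its side corresponding to $A$. If $w,w'$ are the neighbours of $v$ in $A$, then $c_A(\hat w-\hat w')\in L_A$. Thus $c_A^2s_A^2\in c_AK$, that is, $c_A\in s_A^{-2}K$. By \eqref{eq:edge},
\begin{equation}\label{eq:match}
E\text{ is matched}\iff c_A/c_B\in K\iff s_A^2/s_B^2\in K.
\end{equation}

The link is a $2$-dimensional face of a product of alcoves. So it is either a triangle with rational ratios of squared sides, or a rectangle. In the first case all edges at $v$ are matched. In the second case either all four are matched or none is. As the edge graph of $R$ is connected, it is enough to find one matched edge. We are therefore done, unless all vertices are ideal with rectangular links.

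In that case $R$ is right-angled and $4$-valent. By Euler's formula it has a triangular facet $A$, with vertices $v_1,v_2,v_3$. Let $\mu_i=s_A/s_B$, computed at $v_i$, where $B$ is either of the two facets sharing with $A$ an edge at $v_i$.

Use the upper half-space model with $v_1=\infty$, $v_2=0$, $v_3=x>0$. The second facet $B$ containing $v_1v_2$ lies over the imaginary axis. We may take its vertices to be $\infty,0,it,\dots,iy$, in this order, with $0<t\le y$. Then $\mu_1=x/y$, and the inversion in the unit sphere gives $\mu_2=t/x$. Hence $\mu_1\mu_2=t/y$.

Normalise at $v=v_1$. Then $c_B\hat w\in L_B$ for every vertex $w\ne v$ of $B$. The differences of these vectors lie in the one-dimensional $K$-space $(L_B\cap v^\perp)/Kv$, so $t/y\in K$. Thus $\mu_1\mu_2\in K$, and likewise $\mu_1\mu_3,\mu_2\mu_3\in K$. It follows that $\mu_1^2\in K$, and $v_1v_2$ is matched by \eqref{eq:match}.
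\end{proof}

\begin{prop}\label{prop:glue}
The polytope $R$ has a $K$-structure.
\end{prop}

\begin{proof}
Let $T$ be a face of codimension $3$, and let $v$ represent a vertex of $T$. Rescale the structures of all facets $A\supset T$ so that they contain $v$. By Lemma~\ref{lem:matched} they now agree on the ridges containing $T$. Hence their inner products lie in one set $cK$. We construct a $K$-form $L_T$ of $V_R$ that contains all these $L_A$ and satisfies $(L_T,L_T)\subset cK$.

Suppose first that $T$ lies in three facets. Take a basis of the common $K$-form of $V_T$. For each of the three ridges containing $T$, add one vector that completes it to a basis of the $K$-form of that ridge. The result is a basis of $V_R$ which contains a basis of each $L_A$. Any two of its vectors lie in a common $L_A$, so its $K$-span is the required $L_T$.

Otherwise $\dim R=3$ and $T=v$ is an ideal vertex with a rectangular link. Let $w_1,\dots,w_4$ be its neighbours in cyclic order, and put $x_i=c\hat w_i$. By \eqref{eq:edge}, the four structures are spanned by the triples $v,x_i,x_{i+1}$. Let $L_T$ be the $K$-span of $v,x_1,x_2,x_3$. The only inner product of these vectors not yet known to lie in $cK$ is $(x_1,x_3)$. It lies there because $(x_1-x_2,x_3-x_2)=0$. Also $x_4=y+tv$, where $y=x_1-x_2+x_3$ and $t\in\R$. From $(x_4,x_4)=(y,y)-2tc$ we get $t\in K$, so $x_4\in L_T$.

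Now let two faces $T,T'$ of codimension $3$ lie in a ridge $A\cap B$. Rescale $L_{T'}$ so that it shares a non-zero vector of $V_{A\cap B}$ with $L_T$. Then the two forms agree on $V_A$ and on $V_B$, so they are equal. Any two faces of codimension $3$ are joined by a chain of such steps. Therefore all the $L_T$ are proportional, and each contains a representative of every vertex of $R$.
\end{proof}

\subsection{Conjugate angles}

\begin{lemm}\label{lem:angle}
Let $v$ be a finite vertex of a Coxeter polytope, and let $G_v$ be the Gram matrix of the $n$ normals at $v$. Let $\theta$ be the angle at $v$ of a $2$-dimensional face. For every automorphism $\sigma$ of $\CC$, the matrix $G_v^\sigma$ is real and positive definite, and $0\le\sigma(\cos^2\theta)\le\cos^2\theta$.
\end{lemm}

\begin{proof}
Write $G_v=I-S$. The matrix $S$ has zero diagonal and off-diagonal entries $\cos(\pi/m_{ij})\ge0$. Since $G_v$ is positive definite, the Perron--Frobenius theorem shows that $S$ has spectral radius less than $1$. A conjugate of $\cos(\pi/m)$ equals $\cos(j\pi/m)$ with $j$ prime to $2m$. So $S^\sigma$ is real and $|S^\sigma|\le S$ entrywise. Its spectral radius is then also less than $1$, which proves the first claim.

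Let $J$ index the $n-2$ facets containing the face, and number the other two facets at $v$ by $1,2$. The projections of their normals to the span of the face have Gram matrix $I-B$, where
\[
B_{ij}=S_{ij}+S_{iJ}(I-S_{JJ})^{-1}S_{Jj}=S_{ij}+\sum_{r\ge0}S_{iJ}S_{JJ}^{\,r}S_{Jj},\qquad i,j\in\{1,2\}.
\]
Apply $\sigma$ to the rational expression and then expand it in the same series. This shows that $\sigma(B_{ij})$ is real and $|\sigma(B_{ij})|\le B_{ij}$. The second claim follows, because $B_{ii}<1$ and $\cos^2\theta=B_{12}^2/\bigl((1-B_{11})(1-B_{22})\bigr)$.
\end{proof}

\subsection{Rigidity of convex polygons}

The next statement is the closed case of the arm lemma of Cauchy and Schur, cf.\ \cite{AKP,GS} for much more general versions. We include a proof for convenience.

\begin{lemm}\label{lem:arm}
Let $v_0,\dots,v_N=v_0$ be the vertices of a compact convex polygon in $\HH^2$, with angles $\theta_i<\pi$. Let $w_0,\dots,w_N=w_0$ be any closed polygonal line in $\HH^2$ with the same side lengths. If its unsigned angle at each $w_i$ lies in $[\theta_i,\pi]$, then some isometry takes every $w_i$ to $v_i$.
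\end{lemm}

\begin{proof}
Choose an upper half-plane model in which no side of the convex polygon is vertical. This polygon meets each vertical line in a connected set. After renumbering, its boundary runs counterclockwise, moving right from $v_0$ to some vertex $v_r$, and then moving left back to $v_0$.

Parametrise both curves by arc length. Let $\varphi$ for the first curve, and $\psi$ for the second, be the signed angle in $(-\pi,\pi]$ from the upward direction to the tangent. Then $\varphi\in(-\pi,0)$ before $v_r$, and $\varphi\in(0,\pi)$ after $v_r$. At $v_i$, $0<i<N$, it jumps by $\alpha_i=\pi-\theta_i$. Along the sides, with $y$ denoting the height,
\[
(\log y)'=\cos\varphi,\qquad |\varphi|'=\sin|\varphi|.
\]
The same equations hold for the second curve and $\psi$. Its signed turning angles $\beta_i$ satisfy $|\beta_i|\le\alpha_i$.

Rotate the second curve about $w_r$ so that the one-sided limits there are $\psi^\pm=(\beta_r/\alpha_r)\varphi^\pm$. Then $|\psi^\pm|\le|\varphi^\pm|$. Move away from the $r$-th vertex in either direction. Along a side, the inequality $|\psi|\le|\varphi|$ is preserved by the differential equation. At the $i$-th vertex, $|\varphi|$ grows by exactly $\alpha_i$ and $|\psi|$ grows by at most $\alpha_i$. Thus $|\psi|\le|\varphi|$ everywhere. Both curves are closed, so $\int\cos\psi=0=\int\cos\varphi$. This forces $|\psi|=|\varphi|$.

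In particular $\beta_r=\pm\alpha_r$. After a reflection in a vertical line, if necessary, $\psi=\varphi$ on both sides of the $r$-th vertex. If $\psi/\varphi$ changed sign at the $i$-th vertex, where $0<i<N$ and $i\ne r$, we would have
\[
|\beta_i|=\min\bigl(|\varphi^-|+|\varphi^+|,\ 2\pi-|\varphi^-|-|\varphi^+|\bigr)>\bigl||\varphi^+|-|\varphi^-|\bigr|=\alpha_i,
\]
which is impossible. So $\psi=\varphi$, and the curves are congruent.
\end{proof}

\subsection{Proof of Theorem~\ref{th:field}}

(1) By Lemma~\ref{lem:structure}, $\F(R)$ contains the compositum $K$ of the ground fields of the $2$-dimensional faces. By Proposition~\ref{prop:glue} and induction on the dimension of a face, $R$ has a $K$-structure. Hence $\F(R)=K$.

(2) By (1) we may assume that $R$ is a polygon. Let its vertices be $v_0,\dots,v_N=v_0$, with angles $\theta_i\le\pi/2$ and $(v_i,v_{i+1})=-\cosh\ell_i$. Let $K$ be the field generated by the numbers $\cosh^2\ell_i$. Lemma~\ref{lem:structure} gives $K\subset\F(R)$. For the reverse inclusion, it suffices to show that every automorphism $\sigma$ of $\CC$ fixing $K$ pointwise also fixes $\F(R)$ pointwise.

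Identify $V_R$ with $\R^{2,1}$. Extend the form bilinearly to $\CC^3$, and let $\sigma$ act on coordinates. Since $\sigma(\cosh\ell_i)=\pm\cosh\ell_i$, there are signs $\varepsilon_0,\dots,\varepsilon_N$ such that the vectors $w_i=\varepsilon_i\sigma(v_i)$ satisfy
\[
(w_i,w_i)=-1,\qquad (w_i,w_{i+1})=-\cosh\ell_i .
\]
Consider the unit vectors
\[
t_i^+=\frac{w_{i+1}+(w_i,w_{i+1})w_i}{\sinh\ell_i},\qquad
t_i^-=\frac{w_{i-1}+(w_i,w_{i-1})w_i}{\sinh\ell_{i-1}}
\]
in $w_i^\perp$. Up to sign, they are the images under $\sigma$ of the unit tangents to the sides at $v_i$. By Lemma~\ref{lem:angle}, the number $a_i=(t_i^+,t_i^-)=\pm\sigma(\cos\theta_i)$ is real, and $|a_i|\le\cos\theta_i<1$.

By Witt's theorem, after a complex orthogonal transformation we have $w_0,w_1\in\HH^2$. Suppose that $w_{i-1},w_i\in\HH^2$. Complete $t_i^-$ to a real orthonormal basis $t_i^-,\nu$ of $w_i^\perp$. Then $t_i^+=a_it_i^-+b\nu$ with $b^2=1-a_i^2>0$. So $t_i^+$ is real and $w_{i+1}\in\HH^2$. By induction all the $w_i$ lie in $\HH^2$. As $w_N=\pm w_0$, this gives $w_N=w_0$.

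We have obtained a closed polygonal line with side lengths $\ell_i$. The cosines of its angles, including the one at $w_0$, are $\pm\sigma(\cos\theta_i)\le\cos\theta_i$. Lemma~\ref{lem:arm} gives $(w_i,w_j)=(v_i,v_j)$, that is, $\sigma(v_i,v_j)=\varepsilon_i\varepsilon_j(v_i,v_j)$ for all $i,j$. The signs cancel in every cyclic product. By Lemma~\ref{lem:structure}, $\sigma$ fixes $\F(R)$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{Necessity}\label{sec:nec}

Let $Q$ be a quasi-arithmetic polytope with an admissible $K$-structure $L$. The restriction of $L$ to a face of dimension $\ge2$ is admissible. By Lemma~\ref{lem:admissible} this face is quasi-arithmetic with ground field $K$, which is the theorem of \cite{BK}.

If $x,y\in L$ represent the ends of an edge of finite length $\ell$, then
\[
\cosh^2\ell=\frac{(x,y)^2}{(x,x)(y,y)}\in K .
\]
This number exceeds $1$. By the Cauchy--Schwarz inequality, every non-identity embedding of $K$ sends it into $(0,1)$. So the edge is quasi-arithmetic with ground field $K$. If $Q$ has an infinite edge, then $L$ contains an isotropic vector, and $K=\Q$.

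\subsection{Sufficiency}

Suppose that all $k$-dimensional faces of $P$ are quasi-arithmetic. By \S\,\ref{sec:nec}, so are all $2$-dimensional faces. Two of them with a common edge have the same ground field: it is the field of that edge if the edge is finite, and $\Q$ otherwise. Hence they all have one ground field $K$, and $\F(P)=K$ by Theorem~\ref{th:field}.

If $P$ is non-compact, then $K=\Q$. Every $\Q$-structure is admissible, so $P$ is quasi-arithmetic. If $P$ is compact, then its edges satisfy the condition in (2). It remains to treat that condition.

Let $P$ be compact, with all edges quasi-arithmetic with ground field $K$. Then $K$ is totally real, and $\F(P)=K$ by Theorem~\ref{th:field}. Choose a $K$-structure $L$ containing a vertex $v\in\HH^n$. Let $v_1,\dots,v_n$ be the neighbours of $v$, at distances $\ell_1,\dots,\ell_n$. The vectors
\[
t_j=\frac{v_j}{\cosh\ell_j}-v
\]
form a basis of $L\cap v^\perp$, and $(t_j,t_j)=1-\cosh^{-2}\ell_j$. Let $\omega_1,\dots,\omega_n$ be the basis of $v^\perp$ dual to the normals at $v$. Its Gram matrix is $G_v^{-1}$, and with a suitable numbering $t_j=\mu_j\omega_j$ for some $\mu_j\in\R$.

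Extend a non-identity embedding of $K$ to an automorphism $\sigma$ of $\CC$. By hypothesis $\sigma(t_j,t_j)<0$, while $\sigma(\omega_j,\omega_j)>0$ by Lemma~\ref{lem:angle}. So every $\sigma(\mu_j)$ is purely imaginary and non-zero. Therefore the matrix
\[
\sigma(t_i,t_j)=\sigma(\mu_i)\,\sigma(\mu_j)\,\bigl((G_v^\sigma)^{-1}\bigr)_{ij}
\]
is negative definite. Since also $(v,v)=-1$, the conjugate form on $L$ is negative definite. Thus $L$ is admissible, and $P$ is quasi-arithmetic. \qed

\subsection{Proof of Corollary~\ref{cor:stab}}

By \cite{BBKS}, each $\Lambda_Q$ is a lattice, and it is quasi-arithmetic if $\Gamma(P)$ is. Conversely, let $\Lambda_Q$ be quasi-arithmetic over $K$. Every $K$-form of the algebraic group $\mathrm{SO}_3$ comes from a ternary quadratic form. So a subgroup of finite index in $\Lambda_Q$ preserves a $K$-form $L$ of $V_Q$ on which the inner product is admissible.

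A line $l$ containing a side of $Q$ is cut out by a mirror of $\Gamma(P)$, so its $\Lambda_Q$-orbit is locally finite. As $\Lambda_Q$ has finite coarea, either $l$ is the axis of a hyperbolic element, or both ends of $l$ are fixed by parabolic elements. Passing to powers, we may assume that these elements preserve $L$ and the orientation. Their eigenspaces for the eigenvalue $1$ are then lines spanned by vectors of $L$. These lines are the normal of $l$ in the first case, and the ends of $l$ in the second.

In both cases $L$ contains a non-zero normal vector of $l$. So $L$ is an admissible $K$-structure of $Q$. If this holds for all $Q$, then Theorem~\ref{th:main} applies. \qed

\subsection{Three limiting examples}

\textit{The Coxeter condition on $P$ is needed.} Take an acute-angled ideal tetrahedron having a dihedral angle with transcendental cosine. It is not quasi-arithmetic. Its facets are ideal triangles, which have ground field $\Q$.

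\textit{The common field in Theorem~\ref{th:main}(2) is needed, at least for $n=2$.} Take the right-angled hexagon with $\cosh\ell=\sqrt2$ on three alternate sides. The other three sides have $\cosh\ell'=2+\sqrt2$, and $(2-\sqrt2)^2<1$. So all six sides are quasi-arithmetic. Their fields differ, so the hexagon is not quasi-arithmetic.

\textit{Arithmeticity does not pass from the faces to the polytope.} The facets of the ideal right-angled hexagonal antiprism are ideal triangles and regular ideal hexagons, all of which are arithmetic. The antiprism itself is not arithmetic \cite{MMT}.

\section{Proof of Theorem~\ref{th:denom}}\label{sec:denom}

Let $\mathcal O$ be the integral closure of $\Z[1/d(Q)]$ in $\R$, and let $M$ be the $\mathcal O$-span of the unit normals $e_i$ of $P$. Since $P$ is arithmetic, $2(M,M)\subset\mathcal O$ and $\Gamma(P)$ preserves $M$.

Fix a facet $s$ of $Q$. Let $U_s$ be the span of the vectors $e_i$, $i\in\Sigma_s$, and let $\omega_s\in U_s$ be the vector of the dual basis corresponding to $s$. We have an orthogonal decomposition
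\[
V_Q=\R\omega_s\oplus\langle e_i: i\in J\cup\{s\}\rangle^\perp .
\]
So any linear map that negates $\omega_s$ and is the identity on $U_s^\perp$ acts on $V_Q$ as the reflection in the facet $s$. We find such a map $\gamma_s$ that preserves $M$.

If the opposition involution of $\Sigma_s$ fixes $s$, let $\gamma_s$ be the longest element of the Coxeter group of $\Sigma_s$. This device is due to Howlett \cite{How} and Borcherds \cite{Bor}, cf.\ also \cite{All}.

Otherwise $\Sigma_s$ is $A_m$, $D_m$ with $m$ odd, $E_6$, or $I_2(m)$ with $m$ odd, and its symmetry moves $s$. The determinant of $C=(2(e_i,e_j))_{i,j\in\Sigma_s}$ is then $m+1$, $4$, $3$, or $|1-e^{2\pi i/m}|^2$, respectively. The last number divides a power of $p$ if $m=p^a$, and is a unit if $m$ is not a prime power. In all cases $C$ is invertible over $\mathcal O$. Hence $M$ is preserved by
\[
\gamma_s(x)=x-2\sum_{i,j\in\Sigma_s}(C^{-1})_{ij}\cdot 2(x,e_j)\,e_i ,
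\]
which acts as $-1$ on $U_s$ and as $1$ on $U_s^\perp$.

For two facets $s,t$ of $Q$, the map $\gamma_s\gamma_t$ preserves the finitely generated module $M$, which spans $\R^{n,1}$. So its eigenvalues are integral over $\mathcal O$. Its trace on $V_Q$ equals $\dim V_Q-4+4g_{st}^2$, where $g_{st}$ is the corresponding entry of $G(Q)$. Therefore $2g_{st}\in\mathcal O$. The last assertion follows from \S\,\ref{sec:nec} and Vinberg's criterion. \qed

\section{Proof of Theorem~\ref{th:examples}}\label{sec:examples}

\subsection{Separating commensurability classes}

Our examples are chains of blocks, like the garlands of Makarov \cite{Mak}. We distinguish them in the spirit of \cite{GPS,Rai,BDR}, except that here all blocks share one ambient algebraic group. We use the theorem of Margulis \cite[Chapter IX]{Mar} that the commensurator of a non-arithmetic lattice is a lattice.

\begin{lemm}\label{lem:classes}
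Let $Y_1,Y_2,\dots$ be non-arithmetic Coxeter polytopes in $\HH^n$ that coincide near a common finite vertex $x$. Suppose that $\Gamma(Y_N)$ and $\Gamma(Y_M)$ generate a non-discrete group whenever $N\ne M$. Then each commensurability class contains $Y_N$ for only finitely many $N$.
\end{lemm}

\begin{proof}
Otherwise there are a lattice $\Delta$ and isometries $g_N$ such that $g_N\Gamma(Y_N)g_N^{-1}\subset\Delta$ for infinitely many $N$. The mirrors of $\Delta$ cut $\HH^n$ into Coxeter polytopes of finite volume, and $g_Nx$ is a vertex of this tessellation. These vertices form finitely many $\Delta$-orbits. After multiplying the $g_N$ on the left by elements of $\Delta$ and passing to a subsequence, $g_Nx$ is constant.

Only finitely many mirrors pass through this point. An isometry is determined by the images of $x$ and of the $n$ normals at $x$. Hence $g_N=g_M$ for some $N\ne M$. Then both groups lie in the discrete group $g_N^{-1}\Delta g_N$, a contradiction.
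\end{proof}

\subsection{Facets from the $24$-cell and the $120$-cell}

Let $(p,q)$ be $(3,4)$ or $(5,3)$, and put $\kappa=\cos(\pi/p)$. Fix $o\in\HH^4$. Let $W$ be the group $F_4$, respectively $H_4$, acting on $o^\perp$. Its diagram is a path with labels $p,q,3$. Denote its unit simple roots, in this order, by $h,h',\rho,\eta$. For $\alpha$ in the orbit $\Phi=W\rho$, put
\[
n_\alpha=\frac{\sqrt\kappa\,o+\alpha}{\sqrt{1-\kappa}} .
\]
Then $Z=\bigcap_{\alpha\in\Phi}H_{n_\alpha}^-$ is the ideal right-angled $24$-cell, respectively the compact right-angled $120$-cell. It is well known to be arithmetic, with ground field $\Q$, respectively $\Q(\sqrt5)$. Its facets $F_\alpha$ and $F_\beta$ are adjacent exactly when $(\alpha,\beta)=\kappa$.

The group $D=\langle r_h,r_{h'}\rangle$ is dihedral. It contains a rotation $\delta$ through $2\pi/p$ about the plane $\Pi=H_h\cap H_{h'}$. Define a unit vector $u\perp h$ by $h'=-\cos(\pi/p)\,h+\sin(\pi/p)\,u$. Then
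\[
(\rho,h)=0,\qquad(\rho,u)=-\frac{\cos(\pi/q)}{\sin(\pi/p)} .
\]
We need two observations.

(a) \textit{If $F_\alpha$ meets $\Pi$, then $\alpha$ is orthogonal to $h$ and $u$.} The facets through a point of $\Pi$ are pairwise adjacent, at most four in number, and permuted by $\delta$. For $p=5$ each of them is therefore fixed by $\delta$, as claimed. For $p=3$, in an orthonormal basis $\epsilon_1,\dots,\epsilon_4$ we may take
\[
h=-\epsilon_4,\qquad h'=\tfrac12(\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4),\qquad \Phi=\{(\pm\epsilon_i\pm\epsilon_j)/\sqrt2: i\neq j\}.
\]
The projection of $\alpha\in\Phi$ to $\langle h,u\rangle$ has squared length $0$ or $2/3$. In the latter case $(\alpha,\delta\alpha)=0$, so $F_\alpha$ and $F_{\delta\alpha}$ are distinct and non-adjacent. This proves (a).

The polygon $Z\cap\Pi$ is compact in both cases. For $p=3$ it is the right-angled hexagon given by the roots $(\epsilon_i-\epsilon_j)/\sqrt2$ with $i,j\le3$.

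(b) \textit{The $p$ facets $F_{\delta^j\rho}$ are pairwise disjoint, and only $F_\rho$ meets $H_h$.} Indeed, for $0<j<p$,
\[
(\rho,\delta^j\rho)=1-2(\rho,u)^2\sin^2(\pi j/p)\le1-2\cos^2(\pi/q)<\kappa .
\]
If $F_{\delta^j\rho}$ met $H_h$, it would meet its mirror image $F_{\delta^{-j}\rho}$. This is a different facet from the same list, since $p$ is odd.

\textit{Construction.} Put $Z_0=Z$, and let $X_1$ be the hyperplane of $F_\rho$. Inductively, let $Z_j$ be the mirror image of $Z_{j-1}$ in $X_j$, and let $X_{j+1}$ support the facet of $Z_j$ opposite to the one in $X_j$. All $X_j$ and $Z_j$ are invariant under $r_h$. By (b),
\[
R_N=Z\cup\bigcup_{i=0}^{p-1}\delta^i(Z_1\cup\dots\cup Z_N)
\]
is glued from copies of $Z$ along pairwise disjoint facets. It is thus a $D$-invariant right-angled polytope. Hence $P_N=R_N\cap H_h^-\cap H_{h'}^-$ is a fundamental polytope of the reflection group $\Gamma(R_N)\rtimes D$. This group has finite index in $\Gamma(Z)\rtimes W$, so $P_N$ is an arithmetic Coxeter polytope.

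Consider its facet $Q_N=R_N\cap H_h\cap H_u^-$, and put $C_j=Z_j\cap H_h$. A segment from $o$ to a point of the $i$-th chain crosses $F_{\delta^i\rho}$. So by (b) only the chain with $i=0$ meets $H_h$, and by (a) this chain misses $\Pi$. As $(\rho,u)<0$, we get
\[
Q_N=(C_0\cap H_u^-)\cup C_1\cup\dots\cup C_N .
\]

\textit{The facet $Q_N$ is right-angled.} A facet of $R_N\cap H_h$ comes either from an $r_h$-invariant facet of $R_N$, or from two adjacent facets exchanged by $r_h$. Its normal is proportional to the sum of their normals. Two facets of $R_N\cap H_h$ that meet thus come from disjoint subsets of one family of pairwise orthogonal facets of $R_N$. Hence they are orthogonal. By (a), the remaining facet $Z\cap\Pi$ of $Q_N$ is also orthogonal to its neighbours.

The same argument shows that $C_0$ is right-angled. It is a facet of the arithmetic Coxeter polytope $Z\cap H_h^-$, and meets its neighbours at angles $\pi/2$ and $\pi/4$. So $C_0$ is arithmetic by Theorem~\ref{th:denom}.

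\textit{The facet $Q_N$ is properly quasi-arithmetic.} It is quasi-arithmetic with ground field $\F(Z)$ by \S\,\ref{sec:nec}. The root $\rho'=r_\eta\rho=\rho+\eta$ has the same inner products with $h$ and $u$ as $\rho$. It is not in $D\rho$, because $D$ fixes $\eta$ and $(\rho',\eta)\ne(\rho,\eta)$. So the centre of $F_{\rho'}$ is interior to a facet of $Q_N$ with normal $n_{\rho'}$. The vector $u$ is also a normal of $Q_N$, and
\[
4(n_{\rho'},u)^2=\frac{4\cos^2(\pi/q)}{(1-\kappa)\sin^2(\pi/p)}=
\begin{cases}16/3,& p=3,\\ 8+16/\sqrt5,& p=5.\end{cases}
\]
Neither number is an algebraic integer. The prime in the denominator is exactly the one that Theorem~\ref{th:denom} allows for the angle $\pi/p$ along $\Pi$.

\textit{Commensurability classes.} Let $N<M$. Every facet plane of $C_{N+1}\cup\dots\cup C_M$ is a facet plane of $Q_N$ or of $Q_M$. So the group generated by $\Gamma(Q_N)$ and $\Gamma(Q_M)$ contains a subgroup of finite index in the arithmetic lattice $\Gamma(C_0)$. If it were discrete, $\Gamma(Q_N)$ would be commensurable with $\Gamma(C_0)$, which is false. All the $Q_N$ coincide near a vertex of $Z\cap\Pi$. Lemma~\ref{lem:classes} now proves part (1). \qed

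\subsection{Twisted garlands in $\HH^4$}

Let $e_0,\dots,e_4\in\R^{4,1}$ be unit vectors whose Coxeter diagram is a path with labels $5,3,5,3$. The simplex they define has two hyperideal vertices. Truncating them gives Makarov's compact Coxeter polytope $B$, which is quasi-arithmetic with ground field $K=\Q(\sqrt5)$, cf.\ \cite[\S\,3.2]{BDR}. The two new facets $T,T'$ are disjoint and orthogonal to their neighbours. Here $T$ is the simplex bounded by $e_1,\dots,e_4$, and $T'$ is the simplex bounded by $e_0,\dots,e_3$. The $K$-span $L$ of the $e_i$ is an admissible $K$-structure of $B$. The distance $\ell$ between $H_{e_4}$ and the hyperplane of $T'$ satisfies
\begin{equation}\label{eq:19}
4\cosh^2\ell=4\,\frac{\det G(e_0,\dots,e_4)}{\det G(e_0,\dots,e_3)}=\frac{8(9+\sqrt5)}{19},
\end{equation}
so $B$ is not arithmetic.

The diagram of $T$, with labels $3,5,3$, is symmetric. Let $\tau$ be the isometry that exchanges $e_1$ with $e_4$ and $e_2$ with $e_3$, and fixes the normal of $T$. Let $r$ be the reflection in $T$. Both preserve $T$ and $L$. Put $B_1=B$, and form a chain $B_1,B_2,\dots$ by reflecting alternately in the copies of $T'$ and $T$, starting with $T'$. Then
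\[
Y_N=r\tau(B)\cup B_1\cup\dots\cup B_N
\]
is a compact Coxeter polytope with $K$-structure $L$. It is quasi-arithmetic with ground field $K$ by Lemma~\ref{lem:admissible}. It is not arithmetic, by \eqref{eq:19} applied to the block $r\tau(B)$.

Suppose that $\Gamma(Y_N)$ and $\Gamma(Y_M)$ generate a discrete group for some $N<M$. This group contains $\Gamma(B_{N+1}\cup\dots\cup B_M)$, which has finite index in $\Gamma(B)$. So it lies in the commensurator $\Delta$ of $\Gamma(B)$, and $\Delta$ is discrete. Now $\Delta$ contains $r$, $r_{e_0}$ and $r_{r\tau e_0}$, and hence also $r_{\tau e_0}$.

Put $\kappa=\cos(\pi/5)$. The vector $z=e_0-\tau e_0$ lies in the span of $a=(e_1-e_4)/\sqrt2$ and $b=(e_2-e_3)/\sqrt2$. We have
\[
(a,a)=1,\quad (a,b)=-\tfrac12,\quad (b,b)=1+\kappa,\quad (z,a)=-\sqrt2\,\kappa,\quad (z,b)=0 .
\]
Therefore
\[
2(e_0,\tau e_0)=2-(z,z)=2-\frac{2\kappa^2(1+\kappa)}{3/4+\kappa}=\frac{12-3\sqrt5}{11}.
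\]
This number lies in $(-2,2)$ and is not an algebraic integer. Thus $r_{e_0}r_{\tau e_0}\in\Delta$ is a rotation of infinite order, a contradiction. All the $Y_N$ coincide near a vertex of $r\tau(T')$, so Lemma~\ref{lem:classes} proves part (2). \qed

\section{Some open questions}\label{sec:open}

Our example of quasi-arithmetic edges with different fields is a polygon.

\begin{quest}
For $n\ge3$, can the assumption of a common ground field be removed from Theorem~\ref{th:main}(2)?
\end{quest}

The constructions of \S\,\ref{sec:examples} rely on symmetries special to dimension $4$, and do not settle the following.

\begin{quest}
Is there an arithmetic Coxeter polytope in $\HH^n$, $n\ge5$, with a properly quasi-arithmetic Coxeter facet?
\end{quest}

\begin{quest}
Do the compact quasi-arithmetic Coxeter polytopes in $\HH^5$ form infinitely many commensurability classes?
\end{quest}

\begin{thebibliography}{99}

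\bibitem{AKP} S. Alexander, V. Kapovitch, A. Petrunin, \textit{Alexandrov geometry: foundations}, Amer. Math. Soc., 2024.

\bibitem{All} D. Allcock, \textit{Infinitely many hyperbolic Coxeter groups through dimension 19}, Geom. Topol. 10 (2006), 737--758.

\bibitem{BBKS} M. Belolipetsky, N. Bogachev, A. Kolpakov, L. Slavich, \textit{Subspace stabilisers in hyperbolic lattices}, arXiv:2105.06897.

\bibitem{BDR} N. Bogachev, S. Douba, J. Raimbault, \textit{Infinitely many commensurability classes of compact Coxeter polyhedra in $\HH^4$ and $\HH^5$}, arXiv:2309.07691.

\bibitem{BK} N. Bogachev, A. Kolpakov, \textit{On faces of quasi-arithmetic Coxeter polytopes}, arXiv:2002.11445.

\bibitem{BY} N. Bogachev, K. Yorov, \textit{Quasi-arithmetic hyperbolic Coxeter prisms}, arXiv:2312.17193.

\bibitem{Bor} R. Borcherds, \textit{Automorphism groups of Lorentzian lattices}, J. Algebra 111 (1987), 133--153.

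\bibitem{Dotti} E. Dotti, \textit{On the commensurability of hyperbolic Coxeter groups}, arXiv:2101.10024.

\bibitem{DK} E. Dotti, A. Kolpakov, \textit{Infinitely many quasi-arithmetic maximal reflection groups}, arXiv:2109.03316.

\bibitem{GS} M. Ghomi, J. I. Stavroulakis, \textit{A quantitative Schur comparison theorem for curves in CAT$(k)$ spaces}, arXiv:2607.15106.

\bibitem{GPS} M. Gromov, I. Piatetski-Shapiro, \textit{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES 66 (1988), 93--103.

\bibitem{How} R. B. Howlett, \textit{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. (2) 21 (1980), 62--80.

\bibitem{Mak} V. S. Makarov, \textit{The Fedorov groups of four-dimensional and five-dimensional Lobachevsky space}, Studies in General Algebra 1, Kishinev, 1968, 120--129.

\bibitem{Mar} G. A. Margulis, \textit{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

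\bibitem{MMT} J. S. Meyer, C. Millichap, R. Trapp, \textit{Arithmeticity and hidden symmetries of fully augmented pretzel link complements}, New York J. Math. 26 (2020), 149--183.

\bibitem{Nik} V. V. Nikulin, \textit{On ground fields of arithmetic hyperbolic reflection groups}, arXiv:0708.3991.

\bibitem{Rai} J. Raimbault, \textit{A note on maximal lattice growth in $\mathrm{SO}(1,n)$}, Int. Math. Res. Not. (2013), 3722--3731.

\bibitem{Vin67} \`E. B. Vinberg, \textit{Discrete groups generated by reflections in Lobachevskii spaces}, Mat. Sb. 72 (1967), 471--488.

\bibitem{Vin71} \`E. B. Vinberg, \textit{Rings of definition of dense subgroups of semisimple linear groups}, Math. USSR-Izv. 5 (1971), 45--55.

\bibitem{Vin84} \`E. B. Vinberg, \textit{The absence of crystallographic groups of reflections in Lobachevsky spaces of large dimension}, Trudy Moskov. Mat. Obshch. 47 (1984), 68--102.

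\bibitem{Vin85} \`E. B. Vinberg, \textit{Hyperbolic reflection groups}, Russian Math. Surveys 40 (1985), 31--75.

\end{thebibliography}

\end{document}
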